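\documentclass[12pt]{article}

\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{Sharper Bounds for Steiner Path Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An instance of the \emph{Steiner Path Aggregation Problem} is an arc-colored directed multigraph with monochromatic paths from $k$ terminals to a common root. The task is to connect the terminals to the root by an arborescence in which no terminal's route changes color often. Chen, Hathcock, Hershkowitz, and Ravi showed that $2\log_{4/3}k\approx 4.82\log_2 k$ color switches suffice, while $\floor{\log_2 k}$ can be necessary. We give a polynomial-time algorithm that uses at most $\log_{3/\varphi}k\le 1.123\log_2 k$ switches, where $\varphi$ is the golden ratio. For undirected graphs and for acyclic digraphs, we obtain the optimal bound $\floor{\log_2 k}$.
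\end{abstract}

\section{Introduction}

The input to the \emph{Steiner Path Aggregation Problem} is a directed multigraph $G=(V,A)$ with colored arcs, a root $r$, and a set $R\subseteq V\setminus\{r\}$ of $k\ge1$ \emph{terminals}. Each terminal $v$ comes with a monochromatic dipath $P_v$ to $r$, its \emph{proposed path}. We must choose an in-arborescence rooted at $r$ that contains $R$. The \emph{switching cost} of a terminal is the number of color changes on its route to $r$ in this arborescence, and we want the largest switching cost to be small. The problem was introduced by Chen, Hathcock, Hershkowitz, and Ravi~\cite{CHHR25}. It measures how much a family of routes must be disturbed if each vertex may forward traffic along only one arc.

When the underlying graph is a tree, the heavy path decomposition of Sleator and Tarjan~\cite{ST81} gives logarithmic switching cost. Trees also give a lower bound, as noted in~\cite{CHHR25}. Take a complete binary tree whose $2^d$ leaves are the terminals, join its top vertex to $r$, and give each terminal its own color using parallel arcs. In any solution, every internal vertex has a child whose outgoing color differs from its own, so some leaf pays $d$ switches. Adding terminals adjacent to $r$ shows that $\floor{\log_2k}$ switches can be necessary for every $k$.

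For general digraphs, the main theorem of~\cite{CHHR25} gives $2\log_{4/3}k\approx4.82\log_2k$ switches, and we know of no later improvement. (A related routing lemma of Kluk et al.~\cite[\S3.3]{KLN26} concerns spanning trees in a union of $k$ undirected trees, and has the bound $O(\log k\log|V|)$.) This leaves a gap of almost a factor of five.
\begin{quote}\centering
\textit{How close to the $\floor{\log_2k}$ bound for trees can one get in general graphs?}
\end{quote}

\paragraph{Our Contributions} We reduce the leading constant from $4.82$ to $1.123$. Throughout, $\varphi=(1+\sqrt5)/2$ and $\lambda=3/\varphi=1.854\ldots$.

\begin{theorem}\label{thm:main}
Let $G$ be an arc-colored directed multigraph in which each of $k$ terminals has a monochromatic dipath to the root $r$. In polynomial time, one can find an $r$-arborescence containing the terminals in which every terminal has switching cost at most
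\[
\floor{\log_\lambda k}\le1.123\log_2k .
\]
\end{theorem}

The same method closes the gap in two broad classes of graphs. Call $G$ \emph{bidirected} if every arc has a reverse arc of the same color. This is the undirected version of the problem.

\begin{theorem}\label{thm:exact}
The bound in Theorem~\ref{thm:main} can be replaced by
\begin{enumerate}[(a)]
\item $\floor{\log_2k}$, if $G$ is bidirected or the union of the proposed paths is acyclic;
\item $\log_2k+0.123\log_2\nu+3$, if $\nu\ge1$ and the union of the proposed paths contains at most $\nu$ vertex-disjoint directed cycles.
\end{enumerate}
\end{theorem}

The binary tree shows that part (a) is optimal for every $k$ in both classes. We do not determine whether $\floor{\log_2k}$ switches suffice in all digraphs. We do show that this question is equivalent to its asymptotic version: either that exact bound always holds, or the true leading constant is greater than $1$ (Proposition~\ref{prop:dichotomy}).

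\paragraph{Problem Difficulty} In an acyclic graph, one can scan the vertices in topological order and, wherever paths meet, continue along the one that carries the most terminals. Odd cycles obstruct this kind of pairwise merging. Consider three paths, where $P_i$ begins
\[
v_i,\ x_i,\ y_i,\ x_{i+1}\qquad(\text{indices modulo }3).
\]
The three terminals cannot be gathered at a single vertex without a switch. They can be gathered on the subpath $x_1y_1x_2$, but we are then committed to routing a whole subpath instead of one vertex.

Such commitments have a price. Suppose that, in the same graph, all vertices of the three subpaths $v_ix_iy_i$ must be routed. Gathering on $x_1y_1x_2$ now fails, because $y_2$ runs into $P_3$ first. We can gather on $v_1x_1y_1$ together with the vertex $y_2$, but this reduces the number of pieces only from three to two.

\paragraph{Algorithm Intuition} From~\cite{CHHR25} we take the overall scheme: work in rounds, extend disjoint active paths, record which path blocks which, and let new arcs overwrite old ones. Ordering the arcs by the last round in which they were written shows that each of our rounds costs at most one switch. The main work is to make nearly a factor of two of progress per round.

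To do so, we give an active path weight $1$ if it is a single vertex, and weight $w>1$ otherwise. In the two examples above, the total weight falls by factors of $3/w$ and $3w/(1+w)$. These are equal when $w=\varphi$, and their common value is $\lambda$. We prove that no configuration is worse. For this we first choose the extensions so that they meet one another only in stars and rings, using the proposal and rotation steps of Irving's stable roommates algorithm~\cite{Irving85}. A dynamic program then selects the active paths for the next round.

\section{Preliminaries and Notation}

All paths are simple and may consist of a single vertex. We write $P[x,y]$ for the subpath of $P$ from $x$ to $y$. An \emph{$r$-arborescence} is a tree whose arcs are all directed toward $r$. As in~\cite{CHHR25}, it is \emph{$\alpha$-switching} if it contains $R$ and each terminal has switching cost at most $\alpha$.

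\begin{definition}[Segment]
A \emph{segment} $Q$ is a nonempty subpath, not containing $r$, of a specified proposed path $P_Q$. Its last vertex is its \emph{tip} $t_Q$, and its other vertices form its \emph{body}. A segment with one vertex is a \emph{point} and has weight $\omega(Q)=1$. Any other segment is \emph{long} and has weight $\omega(Q)=\varphi$.
\end{definition}

\begin{definition}[Frontier]
A \emph{frontier} $\mc S$ is a set of vertex-disjoint segments. We write $V(\mc S)$ for its vertex set and $\omega(\mc S)$ for its total weight.
\end{definition}

The next lemma is a version for paths of Tan's stable partition theorem~\cite{Tan91}, in which each path prefers its earlier vertices. The proof follows Irving~\cite{Irving85} and Tan. We give it in full because two paths may meet many times and many paths may meet at one vertex.

\begin{lemma}\label{lem:trim}
Given dipaths $Z_1,\dots,Z_m$, one can find in polynomial time nonempty prefixes $L_i$ of $Z_i$ and a partition of these prefixes into groups, such that prefixes in different groups are vertex-disjoint and each group is one of the following:
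\begin{enumerate}[(i)]
\item a single prefix $L_i=Z_i$;
\item a \emph{star}: two or more prefixes that have the same last vertex and are otherwise disjoint;
\item a \emph{ring}: two or more prefixes in a cyclic order, where the last vertex of each is a non-last vertex of the next and lies on no third prefix, and no other vertex lies on two prefixes.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $L_i=Z_i$. Call a vertex \emph{shared} if it lies on at least two of the current prefixes, and let $I$ index the prefixes that contain a shared vertex. Let $\ell_i$ be the last vertex of $L_i$ and, for $i\in I$, let $f_i$ be its first shared vertex. To \emph{cut} $L_i$ at $x$ is to delete its vertices after $x$. We maintain the invariant
\begin{equation}\label{eq:inv}
L_i\ne Z_i\quad\Longrightarrow\quad \ell_i=f_j\text{ for some }j\in I\setminus\{i\}.
\end{equation}
Every step cuts only at shared vertices, so it does not delete $f_j$ from $L_j$. Hence a step preserves \eqref{eq:inv} for each prefix that it does not cut.

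\emph{Proposal step.} If some $f_j$ is a non-last vertex of $L_i$ with $i\ne j$, cut $L_i$ at $f_j$. This preserves \eqref{eq:inv}.

Suppose that no proposal step applies. For a vertex $x$, let $F_x=\{j\in I:f_j=x\}$ and $E_x=\{i\in I:\ell_i=x\}$. If $j\in F_x$, then every prefix through $x$ other than $L_j$ ends at $x$, and there is at least one such prefix. Thus $|E_x|\ge|F_x|$, with $F_x\subseteq E_x$ when $|F_x|\ge2$. Both sides sum to $|I|$ over all $x$, so $|E_x|=|F_x|$ for every $x$.

If $|F_x|\ge2$, the prefixes through $x$ therefore form a star that meets no other prefix. For each remaining $i\in I$, there is a unique index $\pi(i)\ne i$ with $\ell_i=f_{\pi(i)}$. This vertex lies only on $L_i$ and $L_{\pi(i)}$, and it is not the last vertex of $L_{\pi(i)}$. The map $\pi$ permutes these remaining indices.

Call a shared vertex \emph{extra} if it is not the last vertex of any prefix. If there is no extra vertex, the cycles of $\pi$ are rings. By \eqref{eq:inv}, the prefixes outside $I$ have never been cut, so we are done. Otherwise we apply the following step.

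\emph{Rotation step.} Let $I'$ be the union of the cycles of $\pi$ in which some prefix contains an extra vertex. For $i\in I'$, let $s_i$ be the second shared vertex of $L_i$, and choose $g(i)\ne i$ with $s_i\in L_{g(i)}$. Either $s_i$ is extra, or $L_i$ has no extra vertex, $s_i=\ell_i$, and $g(i)=\pi(i)$. In the latter case, call $i$ \emph{plain}. In both cases $g(i)\in I'$ and $s_i\ne\ell_{g(i)}$. Choose a cycle $C$ of the map $\pi\circ g$ on $I'$. The indices $g(i)$ for $i\in C$ are distinct. Simultaneously cut $L_{g(i)}$ at $s_i$ for all $i\in C$.

To check \eqref{eq:inv}, we first show that no plain $i\in C$ has $\pi(i)\in C$. Otherwise, the predecessor $j$ of $\pi(i)$ on $C$ satisfies $g(j)=i$. Since $L_i$ has no extra vertex, $j$ is plain and $\pi(j)=i\in C$. Repeating this argument shows that the whole $\pi$-cycle of $i$ is plain, contrary to $i\in I'$.

Now fix $i\in C$. The step deletes $s_i$ from $L_i$ only if it cuts $L_i$ at $f_i$. That requires a plain $j\in C$ with $\pi(j)=i$, which we have excluded. So $s_i$ remains on both $L_i$ and $L_{g(i)}$. On the other hand, if $j$ is the predecessor of $i$ on $C$, then $f_i=\ell_{g(j)}$ is deleted from $L_{g(j)}$ and ceases to be shared. Hence $s_i$ becomes the first shared vertex of $L_i$, which gives \eqref{eq:inv} for $L_{g(i)}$.

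Each step takes polynomial time and decreases the total length of the prefixes.
\end{proof}

\section{Path Aggregation Algorithm}

In the terminology just introduced, Theorem~\ref{thm:main} reads as follows.

\begin{theorem}\label{thm:restated}
For every instance with $k$ terminals, a $\floor{\log_\lambda k}$-switching arborescence can be computed in polynomial time.
\end{theorem}

\paragraph{Algorithm Overview} We keep a frontier $\mc S$ and a set $T$ of arcs, with at most one arc leaving each vertex. At the start, $T$ is empty and $\mc S$ consists of the terminals, each viewed as a point of its proposed path. A round routes all of $V(\mc S)$ to a lighter frontier or to $r$. It has four steps, which are summarized in Algorithm~\ref{alg:main}.

\begin{enumerate}
\item \emph{Extend the segments.} For $Q\in\mc S$, let $Z_Q$ be the longest subpath of $P_Q$ that starts at $t_Q$ and avoids $r$ and all bodies. Apply Lemma~\ref{lem:trim} to these paths to obtain prefixes $L_Q$.

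If $L_Q$ belongs to a star or a ring, the \emph{exit} $e_Q$ is the last vertex of $L_Q$. Otherwise $L_Q=Z_Q$, and $e_Q$ is the vertex that follows $L_Q$ on $P_Q$. In this second case, either $e_Q=r$ or $e_Q$ lies in the body of another segment, which we call the \emph{parent} of $Q$. Note that a point has no children.

A set $\mc X$ of segments \emph{serves} $Q$ if $V(\mc X)\cup\{r\}$ meets $P_Q[t_Q,e_Q]$. Our aim is to find a light frontier that serves every segment of $\mc S$.

\item \emph{Compute three plans for each subtree.} Ignore the parent links that lie on cycles of the parent map. The remaining links form a forest on $\mc S$, whose roots we call \emph{tops}. Working upward, define for each segment $Q$ with children $Q_1,\dots,Q_d$ in this forest
\begin{align*}
\mc C(Q)&=\{Q\}\cup\textstyle\bigcup_i\mc A(Q_i),\\
\mc B(Q)&=\text{the lighter of }\ \mc C(Q)\ \text{ and }\ \{t_Q\}\cup\textstyle\bigcup_i\mc B(Q_i),\\
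\mc A(Q)&=\text{the lighter of }\ \mc B(Q)\ \text{ and }\ \textstyle\bigcup_i\mc B(Q_i).
\end{align*}
Here $t_Q$ is viewed as a point of $P_Q$, and ties are broken arbitrarily. Plan $\mc C$ keeps all of $Q$, plan $\mc B$ serves the subtree without outside help, and plan $\mc A$ may leave $Q$ to be served from outside.

For a top $Q$ in a star or a ring, we also use two variants of $\mc C(Q)$. In $\mc C^{++}(Q)$, the segment $Q$ is extended along $P_Q$ up to and including $e_Q$. If $Q$ is long, then $\mc C^+(Q)=\mc C^{++}(Q)$. If $Q$ is a point, then $\mc C^+(Q)$ consists of the point $e_Q$. Thus $\mc C^+(Q)$ always has the same weight as $\mc C(Q)$.

\item \emph{Choose the next frontier.} The tops fall into \emph{clusters}: single tops with exit $r$, stars, rings, and cycles of the parent map. List the $s$ tops of a cluster in order. For a ring or a cycle, use its cyclic order, so that each top exits into the next. Assign plans to the tops according to the following word.
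\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
Cluster & Word\\\hline
single top with exit $r$ & $\mc A$\\
star & $\mc C^+\mc A^{s-1}$\\
ring, $s=2h$ & $(\mc C^+\mc A)^h$\\
ring, $s=2h+1$ & $\mc A\,\mc C^{++}\mc A\,(\mc C^+\mc A)^{h-1}$\\
cycle, $s=2h$ & $(\mc A\,\mc C)^h$\\
cycle, $s=2h+1$ & $\mc B\,(\mc A\,\mc C)^h$
\end{tabular}
\end{center}
In each cluster, try all $s$ cyclic shifts of the word and keep the lightest. Let $\mc S'$ consist of the segments in the chosen plans. If the segment that replaces $Q$ in $\mc C^+(Q)$ or $\mc C^{++}(Q)$ shares its last vertex $e_Q$ with another chosen segment, delete that vertex from the replacement, discarding the replacement if it becomes empty. This does not change $V(\mc S')$ or increase the weight.

\item \emph{Route.} For each $Q\in\mc S$, let $D_Q$ be the subpath of $P_Q$ that runs from the first vertex of $Q$ to the first vertex of $P_Q[t_Q,e_Q]$ lying in $V(\mc S')\cup\{r\}$. Write the arcs of $D_Q$ into $T$, replacing any older arcs with the same tails.
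\end{enumerate}

\begin{algorithm}[ht]
\caption{\texttt{Weighted Path Aggregation}}\label{alg:main}
\DontPrintSemicolon
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{A root $r$, terminals $R$, and proposed paths $P_v$ for $v\in R$.}
\Output{A $\floor{\log_\lambda k}$-switching arborescence $T$.}
\BlankLine
$T\gets\emptyset$, and $\mc S\gets$ the terminals, viewed as points.\;
\While{$\mc S\ne\emptyset$}{
  Compute the prefixes $L_Q$, the exits, and the parent map.\;
  Compute the plans $\mc A(Q),\mc B(Q),\mc C(Q)$ from the leaves upward.\;
  Form $\mc S'$ from the lightest shift in each cluster.\;
  Write the paths $D_Q$ for $Q\in\mc S$ into $T$, and set $\mc S\gets\mc S'$.\;
}
\Return $T$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:restated}]
We begin with the properties of a single round.

\begin{claim}\label{claim:round}
In every round, the following conditions hold:
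\begin{enumerate}
\item $\mc S'$ is a frontier, and it serves every $Q\in\mc S$.\label{c1}
\item No vertex is the tail of an arc in two different paths $D_Q$.\label{c2}
\item $\omega(\mc S')\le\omega(\mc S)/\lambda$.\label{c3}
\end{enumerate}
\end{claim}

\begin{proof}
Write $U_Q=V(Q)\cup V(L_Q)$. The bodies are disjoint from one another and from all the prefixes. Hence the sets $U_Q$ intersect only at the shared vertices of stars and rings. Each such vertex is the exit of all but at most one of the segments whose prefixes contain it, so
\begin{equation}\label{eq:disjoint}
\text{the sets }U_Q\setminus\{e_Q\}\text{ are pairwise disjoint.}
\end{equation}
The tails of the arcs of $D_Q$ lie in $U_Q\setminus\{e_Q\}$. Condition~\ref{c2} therefore holds once condition~\ref{c1} shows that these paths are defined.

For condition~\ref{c1}, note that a segment contains its own tip and the exits of its children. By induction, $\mc B(Q)$ and $\mc C(Q)$ serve every segment in the subtree of $Q$, and $\mc A(Q)$ serves all of them except possibly $Q$. The variants $\mc C^+(Q)$ and $\mc C^{++}(Q)$ also serve the whole subtree. It remains to consider a top that is assigned $\mc A$.
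\begin{itemize}
\item A top with exit $r$ is always served.
\item In a star, the plan $\mc C^+$ contains the common exit.
\item In a cycle, the next top is assigned $\mc C$, which contains the exit of this top.
\item In a ring, a top preceded by $\mc C^+$ or $\mc C^{++}$ is served by the exit of its predecessor. The only other top assigned $\mc A$ is followed by $\mc C^{++}$. That plan contains the entire next prefix, and hence the exit of this top.
\end{itemize}

Next we check disjointness. Each $Q\in\mc S$ gives rise to at most one chosen segment, which lies in $U_Q$. It lies within $Q$ itself unless $Q$ is assigned $\mc C^+$ or $\mc C^{++}$. A star has only one top with such a plan, and in a ring no two such tops are consecutive. Moreover, a prefix in a ring has at least two vertices, so a top in a ring does not contain its own exit. Consequently, the only possible overlap is between the last vertex $e_Q$ of a replacement and the tip of a top assigned $\mc A$. Step 3 removes these overlaps. This proves condition~\ref{c1}.

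For condition~\ref{c3}, fix a segment $Q$. Let $a,b,c$ be the weights of $\mc A(Q),\mc B(Q),\mc C(Q)$, and let $W$ be the total weight of the segments of $\mc S$ in its subtree. Use the subscript $i$ for the corresponding quantities at its children. By definition,
\[
a\le b\le c,\qquad a\le\sum_ib_i,\qquad b\le1+\sum_ib_i,\qquad c=\omega(Q)+\sum_ia_i .
\]
For a point, $a=0$ and $b=c=W=1$. We prove by induction that
\begin{align}
a+c&\le W&&\text{for every }Q,\label{eq:two}\\
a+b+c&\le\varphi W&&\text{for every long }Q.\label{eq:three}
\end{align}
The first follows from $a+c\le\omega(Q)+\sum_i(a_i+b_i)\le\omega(Q)+\sum_iW_i$. For the second, we use $\varphi^2=\varphi+1$ and distinguish two cases.
\begin{enumerate}[I.]
\item No child of $Q$ is a point. Then $a_i+2b_i\le a_i+b_i+c_i\le\varphi W_i$ for all $i$, so
\[
a+b+c\le1+\varphi+\sum_i(a_i+2b_i)\le\varphi^2+\varphi\sum_iW_i=\varphi W.
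\]
\item Some child of $Q$ is a point. A long child has $2a_i+b_i\le\varphi W_i$, and a point has $2a_i+b_i=1=\varphi W_i-(\varphi-1)$. Therefore
\[
a+b+c\le a+2c\le2\varphi+\sum_i(2a_i+b_i)\le\varphi+1+\varphi\sum_iW_i=\varphi W.
\]
\end{enumerate}
For a top in a ring, let $\hat c$ be the weight of $\mc C^{++}(Q)$. Then
\begin{equation}\label{eq:ring}
2a+\hat c\le\varphi W.
\end{equation}
Indeed, both sides equal $\varphi$ for a point, while for a long segment $\hat c=c$ and \eqref{eq:three} applies.

Now sum the weights of all $s$ shifts in one cluster. Each top occupies each position of the word exactly once. For a single top, a star, an even ring, or an even cycle, at least half of the letters are $\mc A$ and the others have weight $c$. By \eqref{eq:two} and $a\le c$, each top then contributes at most $sW/2\le sW/\lambda$. In an odd ring or an odd cycle, $s=2h+1$ with $h\ge1$, and a top contributes
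\[
(2a+\hat c)+(h-1)(a+c)\qquad\text{or}\qquad(a+b+c)+(h-1)(a+c),
\]
respectively. By \eqref{eq:two}--\eqref{eq:ring} and $2\varphi/3>1$, both are at most
\[
(\varphi+h-1)W\le\frac{\varphi}{3}(2h+1)W=\frac{sW}{\lambda}.
\]
Thus the lightest shift has at most $1/\lambda$ times the total weight of the subtrees of the cluster. These subtrees, over all clusters, partition $\mc S$, so condition~\ref{c3} follows.
\end{proof}

The initial frontier has weight $k$, and a nonempty frontier has weight at least $1$. By condition~\ref{c3}, there are at most $\floor{\log_\lambda k}+1$ rounds. We now show that the number of switches is less than the number of rounds.

A vertex in the frontier at the start of round $i$ either receives an outgoing arc in that round or belongs to the next frontier. Since the last frontier is empty, it receives an arc in round $i$ or later. In particular, every terminal receives an arc. For each vertex $u$ that receives one, let $\tau(u)$ be the last round in which this happens, and put $\tau(r)=\infty$.

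Consider an arc $uv$ of the final set $T$, written as part of $D_Q$ in round $i=\tau(u)$. If $v$ is the last vertex of $D_Q$, then $v$ is $r$ or lies in the next frontier, so $\tau(v)>i$. Otherwise $\tau(v)\ge i$, and by condition~\ref{c2} equality means that the arc of $T$ leaving $v$ is the next arc of $D_Q$. Hence $\tau$ never decreases along a walk in $T$, and the arcs of the walk from any one round form a subpath of a single $D_Q$. It follows that $T$ has no directed cycle and that every maximal walk ends at $r$. So $T$ is an $r$-arborescence containing $R$, and each route consists of at most one monochromatic piece per round. It therefore has at most $\floor{\log_\lambda k}$ switches.

Finally, every frontier has at most $k$ segments, so each round takes polynomial time by Lemma~\ref{lem:trim}.
\end{proof}

\section{Tight Bounds}

If all segments are given the same weight, only the odd cycles of the parent map prevent the frontier from halving. This observation yields our second theorem.

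\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Run Algorithm~\ref{alg:main} with $\omega(Q)=1$ for all segments. Conditions~\ref{c1} and~\ref{c2} of Claim~\ref{claim:round}, inequality \eqref{eq:two}, and the bound on switches in terms of rounds hold with the same proofs. Now $\hat c=c$, so averaging over shifts shows that every cluster other than an odd cycle retains at most half of the weight of its subtrees.

The definition of $\mc A$ gives $b\le a+1$. Together with $b\le c$ and \eqref{eq:two}, this yields $b\le(W+1)/2$. A top in a cycle of length $s=2h+1$ thus contributes $b+h(a+c)\le(sW+1)/2$ to the sum over shifts. So an odd cycle retains at most half of the weight of its subtrees, plus $1/2$.

A cycle $Q_1,\dots,Q_s$ of the parent map gives a directed cycle in the union of the proposed paths, obtained by concatenating the paths $P_{Q_i}[e_{Q_{i-1}},e_{Q_i}]$. By \eqref{eq:disjoint}, different cycles of the parent map give vertex-disjoint directed cycles. If the union contains at most $\nu$ vertex-disjoint directed cycles, we conclude that
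\begin{equation}\label{eq:nu}
|\mc S'|\le(|\mc S|+\nu)/2 .
\end{equation}
In the acyclic case $\nu=0$, so there are at most $\floor{\log_2k}+1$ rounds, as required.

For part (b), we may assume $\nu<k$, since otherwise Theorem~\ref{thm:main} suffices. By \eqref{eq:nu}, fewer than $2\nu$ segments remain after $\lceil\log_2(k/\nu)\rceil$ rounds. From then on, use the original weights, under which the frontier weighs less than $2\varphi\nu$. The number of switches is at most
\[
\lceil\log_2(k/\nu)\rceil+\log_\lambda(2\varphi\nu)\le\log_2k+0.123\log_2\nu+3 .
\]

It remains to treat a bidirected graph. Use unit weights, and give a cycle of length $2h+1$ the word $\mc A\,\mc C\,\mc A\,(\mc A\,\mc C)^{h-1}$. More than half of its letters are $\mc A$, so its lightest shift retains at most half of the weight. Let $Q$ and $Q'$ be the tops in the second and third positions. Every segment in the subtrees of the cluster is served, except possibly $Q'$.

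If $Q'$ is not served, then $\mc A(Q')$ is the union of the $\mc B$-plans of its children, and no chosen segment meets $Q'$. Extend the chosen segment $Q$ up to $e_Q$, which lies in the body of $Q'$. This preserves disjointness and the number of segments. In place of $D_{Q'}$, write the path $Q'$ with all its arcs directed toward $e_Q$, using reverse arcs where necessary. This is a monochromatic arborescence that spans $Q'$ and is rooted in the new frontier. The argument with $\tau$ applies to it just as it does to a path $D_{Q'}$. The frontier now halves in every round, which gives $\floor{\log_2k}$ switches.
\end{proof}

We close with the remaining gap. Let $f(k)$ be the least $\alpha$ such that every instance with $k$ terminals has an $\alpha$-switching arborescence. We have shown that
\[
\floor{\log_2k}\le f(k)\le\floor{\log_\lambda k}.
\]

\begin{proposition}\label{prop:dichotomy}
Either $f(k)=\floor{\log_2k}$ for every $k$, or there is an $\varepsilon>0$ such that $f(k)\ge(1+\varepsilon)\log_2k$ for all sufficiently large $k$.
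\end{proposition}

\begin{proof}
We first show that $f(k\ell)\ge f(k)+f(\ell)$. Take worst-case instances $G$ and $H$ with $k$ and $\ell$ terminals. We may assume that each is an arc-disjoint union of proposed paths with distinct colors, since passing to such an instance cannot lower the optimum. For each terminal $u$ of $H$, attach a copy of $G$ with fresh colors, identifying its root with $u$. Replace $P_u$ by $k$ parallel paths that continue the proposed paths of this copy in their own colors.

Consider any solution of the resulting instance. Restricting it to $H$ and identifying the colors of each copy gives a solution of $H$. Hence the route from some terminal $u$ of $H$ has at least $f(\ell)$ switches. Some terminal in the copy attached at $u$ makes at least $f(k)$ switches before reaching $u$. This proves the inequality.

The function $f$ is nondecreasing, as we may add terminals adjacent only to $r$. If $f(m)>\floor{\log_2m}$ for some $m$, then $m\ge2$ and $f(m)>\log_2m$. The bound $f(k)\ge f(m)\floor{\log_mk}$ now gives the second alternative.
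\end{proof}

\end{document}
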